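\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\A}{\mathcal A}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Critical Branching L\'evy Processes with Killing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the hitting probabilities of a critical branching L\'evy process with killing at $0$, up to a constant factor, in terms of those of the process without killing. No moment condition is imposed on the motion, and none beyond criticality on the offspring law; for heavy-tailed motions we find exact asymptotics. We also prove tail and local limit theorems for the number of killed particles. For every symmetric motion, and every centered motion of finite variance, the local $k^{-5/2}$ law holds if and only if the offspring variance is finite. For motions attracted to an asymmetric stable law we identify the critical order of the offspring moment that the local theorem requires.
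\end{abstract}

\section{Introduction}

A \emph{branching L\'evy process} is a population of particles on the line that move as independent copies of a L\'evy process $X$. Each particle lives for an exponential time of mean one, and leaves a random number $L$ of children at the place where it dies. The process is \emph{critical} if $\E L=1$ and $L$ is not constant. The population then dies out, and a basic measure of its spatial extent is the probability $U(x)$ that a family started at the origin ever reaches $[x,\infty)$.

When $X$ is Brownian motion and $L$ has variance $\sigma^2$ and a third moment, Sawyer and Fleischman \cite{SF79} found that $U(x)\sim 6/(\sigma^2x^2)$. Lalley and Shao \cite{LS15} proved the analogue for random walks, and Hou, Jiang, Ren and Song \cite{HJRS25a} treated offspring laws of infinite variance. Long jumps change the exponent. For an $\alpha$-stable motion with positive jumps, $U(x)$ has order $x^{-\alpha/2}$ when $L$ has a third moment; see Lalley and Shao \cite{LS16} and Profeta \cite{P22}, and \cite{HJRS25b,P25a} for other offspring laws.

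Now kill every particle that enters $(-\infty,0]$. Write $\Prob^y$ for the law of the process started from one particle at $y>0$, $M$ for the highest point reached, and $N$ for the number of particles killed. For Brownian motion and $\E L^3<\infty$, Lalley and Zheng \cite{LZ15} proved that
\begin{equation}\label{LZM}
\Prob^y(M\ge x)\sim \frac{Cy}{x^3}.
\end{equation}
Hou, Ren and Song \cite{HRS24} extended this to centered L\'evy processes. For offspring laws of finite variance they require $\bE|X_1|^r<\infty$ for some $r>5$, and for offspring laws with stable tails they require more moments still. Lalley and Zheng also showed that
\begin{equation}\label{LZN}
\Prob^y(N\ge k)\sim\frac{\sigma y}{\sqrt{6\pi}}\,k^{-3/2},\qquad
\Prob^y(N=k)\sim\frac{3\sigma y}{2\sqrt{6\pi}}\,k^{-5/2},
\end{equation}
the exponent $3/2$ having been conjectured by Jian Ding. Their proof needs the offspring generating function to continue analytically to a larger disk, and an associated function to have no nontrivial zeros in a prescribed disk. They asked for the optimal hypotheses. For \emph{supercritical} branching with a drift, the number of killed particles has been studied by Maillard \cite{M13}, A\"id\'ekon, Hu and Zindy \cite{AHZ13}, Berestycki \emph{et al.} \cite{BBHM17} and Profeta \cite{P25b}.

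We will show that \eqref{LZM} is one case of a general relation between the processes with and without killing. Let $\tau$ be the time at which $X$, started at $y$ under $\bP^y$, enters $(-\infty,0]$, and put $\psi(u)=u^{-1}\E[(1-u)^L-(1-u)]$. Theorem~\ref{thm.M} states that
\[
\Prob^y(M\ge x)\asymp U(x)\,\bE^y\big[1-e^{-\psi(U(x))\tau}\big]\quad\text{as }x\to\infty,
\]
where $\asymp$ means that the ratio stays between two positive constants. This holds for every critical offspring law, and for every L\'evy process whose probabilities of being positive and of being negative stay away from zero. In particular, if $\sigma^2<\infty$ and $X$ is either symmetric or centered with finite variance, then
\[
\Prob^y(M\ge x)\asymp U(x)^{3/2},
\]
however heavy or irregular the jumps may be. When distant points are reached by long jumps, Theorem~\ref{thm.Mexact} gives an asymptotic equivalence. For the symmetric $\alpha$-stable process with $\alpha<2$ and $\E L^3<\infty$, for instance, it replaces \eqref{LZM} by
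\[
\Prob^y(M\ge x)\sim C\,y^{\alpha/2}x^{-3\alpha/4}.
\]

Our second subject is the law of $N$. We will prove in Theorems \ref{thm.tail} and \ref{thm.local} that for every symmetric $X$, and every centered $X$ of finite variance,
\begin{equation}\label{introN}
\Prob^y(N\ge k)\sim\frac{\sigma}{2\sqrt3}\,\frac{\bP^y(\tau>k)}{k},\qquad
\Prob^y(N=k)\sim\frac{\sqrt3\,\sigma}{4}\,\frac{\bP^y(\tau>k)}{k^2},
\end{equation}
provided only that $\sigma^2<\infty$. If $\sigma^2=\infty$, these orders of magnitude are wrong. For Brownian motion \eqref{introN} is \eqref{LZN}, so this answers the question of \cite{LZ15} for the critical process. Similar formulas hold when $X$ is attracted to a strictly stable law that gives mass $\gamma\in(0,1)$ to the negative half-line. There the local theorem has a phase transition. Finite variance suffices if $\gamma<(\sqrt5-1)/2$, and does not if $\gamma>(\sqrt5-1)/2$. In the latter range the critical order of the offspring moment is
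\[
2+\gamma-\frac1{1+\gamma}.
\]
We do not decide what happens at exactly this order.

The Feynman--Kac formula enters our arguments as it does in \cite{LS15,LS16,HRS24}, and the Wiener--Hopf factorization was applied to $U$ in \cite{P25a}. The explicit constants come from an energy identity, which takes the place of the first integral of the differential equation in \cite{SF79,LZ15}. Identities of this type for the fractional Laplacian are due to Ros-Oton and Serra \cite{RS14} and, on a half-line, to Barrios \emph{et al.} \cite{BDGQ17}; we prove the version that we need.

\section{Construction and Fluctuation Identities}\label{sec.constr}

Attach to the vertices of a Galton--Watson tree with offspring variable $L$ independent unit exponential lifetimes and independent copies of $X$, and start each particle where its parent died. The killed process is obtained by cutting each line of descent when it first enters $(-\infty,0]$. The tree is finite, so $M$ and $N$ are finite and $U(x)\to0$ as $x\to\infty$. The construction also shows that
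\[
\Prob^y(M\ge x)\le U(x-y).
\]
By quasi-left-continuity, $\{M\ge x\}$ is almost surely the event that some particle enters $[x,\infty)$.

Let $\Psi$ be the generating function of $L$, let $\pi_0=\Prob(L=0)>0$, and let $\sigma^2=\Psi''(1)\in(0,\infty]$. For $0<u\le1$ put
\[
\phi(u)=\Psi(1-u)-(1-u),\qquad \psi(u)=\phi(u)/u,
\]
and $\phi(0)=\psi(0)=0$. The function $\phi'$ is increasing and concave and vanishes at $0$, and so the same is true of $\psi(u)=\int_0^1\phi'(ut)\,dt$. It follows that
\begin{equation}\label{phi}
\psi\le\phi'\le\min(1,2\psi),\qquad \pi_0u^2\le\phi(u)\le\tfrac12\sigma^2u^2,\qquad \lim_{u\to0}\psi(u)/u=\tfrac12\sigma^2 .
\end{equation}

We write $\bP=\bP^0$, $\Pi$ for the L\'evy measure of $X$, and $\ee_\lambda$ for an independent exponential time of rate $\lambda$. \emph{Throughout the paper the branching is critical and}
\begin{equation}\label{standing}
c_0:=\inf_{0<\lambda\le1}\min\{\bP(X_{\ee_\lambda}>0),\,\bP(X_{\ee_\lambda}<0)\}>0 .
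\end{equation}
We set $A=2/c_0$. Condition \eqref{standing} forces $X$ to oscillate, so that $\tau<\infty$ almost surely. It holds for every symmetric process and every centered process of finite variance; here and in the introduction the constant process is excluded.

Let $H_\lambda$ and $D_\lambda$ be \emph{independent} random variables distributed as $\sup_{t\le\ee_\lambda}X_t$ and $-\inf_{t\le\ee_\lambda}X_t$ under $\bP$. For $y>0$, and for $q$ a constant or a function, define
\[
S_\lambda(y)=\bE^y[1-e^{-\lambda\tau}]=\bP(D_\lambda<y),\qquad
G_qg(y)=\bE^y\int_0^\tau e^{-\int_0^tq(X_r)dr}g(X_t)\,dt,
\]
and $G=G_0$. By the Wiener--Hopf factorization (\cite{S99}, section 45), the pair $(\inf_{t\le \ee_\lambda}X_t,X_{\ee_\lambda})$ has the law of $(-D_\lambda,H_\lambda-D_\lambda)$. Hence
\begin{equation}\label{WH}
\lambda G_\lambda g(y)=\bE[g(y-D_\lambda+H_\lambda);\,D_\lambda<y].
\end{equation}
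The strong Markov property gives $\bP(D_\lambda\ge x+y)\ge\bP(D_\lambda\ge x)\bP(D_\lambda\ge y)$ for $x,y\ge0$. Therefore, for all real $x$,
\begin{equation}\label{conc}
\bP(x\le D_\lambda<x+y)\le\bP(D_\lambda<y),
\end{equation}
and likewise for $H_\lambda$. In particular $S_\lambda$ is subadditive. Both $H_\lambda$ and $D_\lambda$ tend to infinity in probability as $\lambda\to0$. By concavity in $\lambda$, we have $S_\lambda\le S_{B\lambda}\le BS_\lambda$ for $B\ge1$.

The following standard fact separates the variables in $S_\lambda(y)$. Put
\[
\kappa(\lambda)=\exp\int_1^\lambda\bP(X_{\ee_\mu}<0)\,\frac{d\mu}\mu ,
\]
and note that $\kappa$ is increasing, $\kappa(2\lambda)\le2\kappa(\lambda)$, and $\kappa(\lambda)\le\lambda$ for $\lambda\ge1$.

\begin{lemma}\label{lem.kappa}
For each $y>0$ the ratio $S_\lambda(y)/\kappa(\lambda)$ is nonincreasing in $\lambda$, and has a limit $R(y)\in(0,\infty)$ as $\lambda\to0$.
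\end{lemma}

\begin{proof}
The Wiener--Hopf factor is $\bE e^{-rD_\lambda}=\exp\int_0^\infty t^{-1}e^{-\lambda t}\bE[e^{rX_t}-1;X_t<0]\,dt$. Thus for $\mu<\lambda$,
\[
\frac{\bE e^{-rD_\mu}}{\kappa(\mu)}=\frac{\bE e^{-rD_\lambda}}{\kappa(\lambda)}
\exp\int_0^\infty\frac{e^{-\mu t}-e^{-\lambda t}}{t}\,\bE[e^{rX_t};X_t<0]\,dt .
\]
The last factor is the Laplace transform of a measure that dominates the unit mass at $0$, which proves monotonicity. For $r=1$ this factor stays bounded as $\mu\to0$, because $\sup_x\bP(x\le X_t\le x+1)=O(t^{-1/2})$ by the Kolmogorov--Rogozin inequality. Since $S_\mu(y)\le e^y\bE e^{-D_\mu}$, the limit is finite.
\end{proof}

For exact asymptotics we shall assume one of the following conditions.
\begin{itemize}
\item[(H1)] $\sup_x|\bP(H_\lambda\le x)-\bP(D_\lambda\le x)|\to0$ as $\lambda\to0$. In this case we set $\gamma=1/2$.
\item[(H2)] For some positive function $n$, the law of $X_t/n(t)$ converges as $t\to\infty$ to a strictly stable law that gives mass $\gamma\in(0,1)$ to $(-\infty,0)$.
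\end{itemize}
Every symmetric process satisfies (H1). By the invariance principle, so does every centered process of finite variance. Under either condition $\bP(X_{\ee_\lambda}<0)\to\gamma$. For (H1) this is because the probability equals $\bP(H_\lambda<D_\lambda)$, and the largest atom of $D_\lambda$ tends to zero by \eqref{conc}. So $\kappa$ varies regularly at $0$ with index $\gamma$, and Karamata's Tauberian theorem (\cite{BGT87}, section 1.7) gives
\begin{equation}\label{persist}
\bP^y(\tau>t)\sim\frac{S_{1/t}(y)}{\Gamma(1-\gamma)}\sim\frac{R(y)\kappa(1/t)}{\Gamma(1-\gamma)} .
\end{equation}
For symmetric processes and for centered processes of finite variance, it is classical that this is asymptotic to a positive multiple of $t^{-1/2}$.

\section{Martingales and Boundary Value Problems}\label{sec.bvp}

Our functions need not be smooth, or even continuous, so we interpret the generator of $X$ through martingales. Let $I\ne\R$ be an open interval, with exit time $\tau_I$. For bounded Borel functions $f$ on $\R$ and $g$ on $I$, we write ``$\A f=g$ on $I$'' if
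\[
f(X_{t\wedge\tau_I})-\int_0^{t\wedge\tau_I}g(X_r)\,dr
\]
is a right-continuous martingale under $\bP^y$ for every $y\in I$. In that case integration by parts yields the Feynman--Kac formula. For bounded $q$ with $\Re q\ge0$ and any stopping time $T\le\tau_I$,
\begin{equation}\label{FK}
f(y)=\bE^y\big[e^{-\int_0^Tq(X_r)dr}f(X_T)\big]+\bE^y\int_0^Te^{-\int_0^tq(X_r)dr}(qf-g)(X_t)\,dt,
\end{equation}
provided that the last integrand has constant sign or is absolutely integrable. Conversely, if \eqref{FK} holds on $I$ with $T=\tau_I$ and one constant $q>0$, then $\A f=g$ on $I$, by the strong Markov property.

For $|s|<1$, $0<\theta\le1$ and $x>0$ define
\[
f(y,s)=\E^ys^N,\quad v_\theta(y)=1-f(y,1-\theta),\quad u_x(y)=\Prob^y(M\ge x),\quad h_x(y)=U(x-y).
\]
For $y\le0$ we put $f=s$, $v_\theta=\theta$ and $u_x=0$. For $y\ge x$ we have $u_x=h_x=1$.

\begin{proposition}\label{prop.eq}
On $(0,\infty)$ we have $\A f=f-\Psi(f)$. The functions $v_\theta$, $u_x$ and $h_x$ satisfy the equation $\A u=\phi(u)$ on $(0,\infty)$, $(0,x)$ and $(-\infty,x)$, respectively.
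\end{proposition}

\begin{proof}
The first particle either leaves $(0,\infty)$ or branches inside it, so $f=s\,\bE^ye^{-\tau}+G_1\Psi(f)$. This is \eqref{FK} with $q=1$. The functions $1-u_x$ and $1-h_x$ satisfy the corresponding identities on their own intervals.
\end{proof}

\begin{lemma}[Comparison Principle]\label{lem.comp}
Let $F$ be nonincreasing and Lipschitz. If $\A f_1\ge-F(f_1)$ and $\A f_2\le-F(f_2)$ on $I$, and $f_1\le f_2$ outside $I$, then $f_1\le f_2$ on $I$.
\end{lemma}

\begin{proof}
We have $\A(f_1-f_2)\ge F(f_2)-F(f_1)=q(f_1-f_2)$ for a bounded $q\ge0$. Apply \eqref{FK} with $T=\tau_I$.
\end{proof}

The next lemma will replace moment conditions on $X$. It shows that the equation $\A h=\phi(h)$ by itself limits the rate of jumps to places where $h$ is large.

\begin{lemma}\label{lem.jump}
Let $0<a<\theta\le1$. Let $h:\R\to(0,\theta]$ be nondecreasing, with $h=\theta$ on $[x,\infty)$ and $\A h=\phi(h)$ on $(-\infty,x)$. Put $\ee=\ee_{\psi(a)}$ and
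\[
T_a=\inf\{t:h(X_t)>a\},\qquad J_a(z)=\int h(z+r)\one\{h(z+r)>a\}\,\Pi(dr).
\]
If $h(z)\le a$, then
\begin{itemize}
\item[(i)] $\bP^z(T_a\le\ee)\le h(z)/a$;
\item[(ii)] $J_a(b)\,\bP^z(X_\ee\ge b,\ \ee<T_a)\le\psi(a)h(z)$ for every $b$;
\item[(iii)] $J_a(z)\le\phi(a)$, provided that $Ah(z)\le a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda=\psi(a)$. Before time $T_a$ we have $\phi(h(X_t))\le\lambda h(X_t)$, so \eqref{FK} gives
\[
\bE^z[e^{-\lambda T_a}h(X_{T_a})]\le h(z).
\]
By right-continuity $h(X_{T_a})\ge a$, which proves (i). By the compensation formula, the paths that jump at $T_a$ contribute $\bE^z\int_0^{T_a}e^{-\lambda t}J_a(X_t)\,dt$ to the left side. Since $J_a$ is nondecreasing, this is at least $\lambda^{-1}J_a(b)\bP^z(X_\ee\ge b,\ee<T_a)$, which proves (ii). For (iii) take $b=z$. By (i) and \eqref{standing}, the probability in (ii) is then at least $c_0-1/A=1/A$.
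\end{proof}

\section{Nonlinear Wiener--Hopf Equations}\label{sec.WH}

Both $M$ and $N$ will be studied through the problem
\begin{equation}\label{model}
\A w=-F(w)\ \text{ on }(0,\infty),\qquad w=0\ \text{ on }(-\infty,0],\qquad 0\le w\le\theta,
\end{equation}
where $0<\theta\le1$ and $F$ is one of the two decreasing functions
\[
F_1(w)=\phi(\theta-w),\qquad F_2(w)=\phi(\theta)-\phi(w).
\]

\begin{proposition}\label{prop.model}
For $F=F_i$ the problem \eqref{model} has a unique solution $w^{(i)}_\theta$. It is nondecreasing, tends to $\theta$ at infinity, and satisfies
\begin{equation}\label{wbounds}
\tfrac12\theta S_{2\psi(\theta)}\le w^{(i)}_\theta\le\theta S_{2\psi(\theta)},\qquad w^{(2)}_\theta\ge\theta S_{\psi(\theta)} .
\end{equation}
Moreover $w^{(1)}_\theta=\theta-v_\theta=G\phi(v_\theta)$.
\end{proposition}

\begin{proof}
Put $\lambda=2\psi(\theta)$ and $\Lambda(w)=w+F(w)/\lambda$. By \eqref{phi}, $\Lambda$ is nondecreasing and $1$-Lipschitz on $[0,\theta]$, with $\Lambda(0)=\theta/2$ and $\Lambda(\theta)=\theta$. By \eqref{FK} and \eqref{WH}, the problem is equivalent to
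\begin{equation}\label{fix}
w(y)=\bE[\Lambda(w(y-D_\lambda+H_\lambda));\,D_\lambda<y].
\end{equation}
Iteration from $w=0$ gives an increasing sequence of nondecreasing functions, whose limit is a solution. Uniqueness follows from Lemma~\ref{lem.comp}. Equation \eqref{fix} gives the first two bounds. It also shows that $w(\infty)$ is a fixed point of $\Lambda$, and so equals $\theta$.

For $F=F_2$, convexity gives $\A(\theta-w)=\phi(\theta)-\phi(w)\ge\psi(\theta)(\theta-w)$. Hence $\theta-w(y)\le\theta\,\bE^ye^{-\psi(\theta)\tau}$, which is the third bound. The last assertion follows from Proposition~\ref{prop.eq} and from \eqref{FK} with $q=0$.
\end{proof}

\begin{proposition}\label{prop.asym}
Assume (H1) or (H2), and let $\psi$ vary regularly at $0$ with index $\nu\in(0,1]$. There are constants $K_1,K_2\in[\frac12,1]$ such that, for each $y>0$,
\[
w^{(i)}_\theta(y)\sim K_i\,\theta\,S_{2\psi(\theta)}(y)\quad\text{as }\theta\to0 .
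\]
Under (H2) they depend only on $\nu$ and the limiting stable law. Under (H1),
\[
K_1=\sqrt{\frac1{2+\nu}},\qquad K_2=\sqrt{\frac{1+\nu}{2+\nu}} .
\]
\end{proposition}

When $\sigma^2<\infty$ the condition on $\psi$ holds with $\nu=1$, and $2\psi(\theta)\sim\sigma^2\theta$.

\begin{proof}
Keep the notation of the last proof, and drop the subscript from $H_\lambda$ and $D_\lambda$. As $\theta\to0$, the function $\Lambda(\theta t)/\theta$ converges uniformly on $[0,1]$ to
\[
\Lambda_*(t)=t+\tfrac12(1-t)^{1+\nu}\quad(i=1),\qquad \Lambda_*(t)=t+\tfrac12(1-t^{1+\nu})\quad(i=2).
\]
Let $g(x)=\bE\Lambda(w(x+H))$ for $x>0$ and $g(x)=0$ for $x\le0$. Let $W(x)=\Lambda(w(x+))$ for $x\ge0$. Then
\[
w(y)=\bE g(y-D)\quad(y\in\R),\qquad g(x+)=\bE W(x+H)\quad(x\ge0).
\]
For $0\le x<x'$, the bound \eqref{conc} gives
\begin{equation}\label{gflat}
g(x')-g(x+)\le\int\bP(t-x'\le H<t-x)\,dW(t)\le\theta\,\bP(H<x'-x).
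\end{equation}
Thus $g(y)=g(0+)+o(\theta)$ for fixed $y>0$. Since $g(0+)S_\lambda(y)\le w(y)\le g(y)S_\lambda(y)$, it remains to show that the ratio $g(0+)/\theta\in[\frac12,1]$ converges and to identify its limit.

\smallskip\noindent\emph{Case (H1).} We evaluate $\int W\,dw$ in two ways; all Stieltjes integrals are over $[0,\infty)$. The measure $dg$ has mass $\theta$, and $dw$ is its convolution with the law of $D$. By \eqref{conc}, the jumps of $w$ are uniformly $o(\theta)$. As $\Lambda$ is $1$-Lipschitz,
\[
\int W\,dw=\int_0^\theta\Lambda(t)\,dt+o(\theta^2).
\]
On the other hand, $W$ is monotone and bounded by $\theta$, so (H1) allows us to replace $D$ by $H$:
\[
\int W\,dw=\int\bE W(x+D)\,dg(x)=\int g(x+)\,dg(x)+o(\theta^2).
\]
The last integral is $\theta^2/2$ plus half the sum of the squared jumps of $g$. By \eqref{gflat}, the jumps in $(0,\infty)$ are uniformly $o(\theta)$, so their squares add up to $o(\theta^2)$. The jump at the origin is $g(0+)$. Comparing the two evaluations, we find that
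\[
\frac{g(0+)^2}{\theta^2}\longrightarrow2\int_0^1\Lambda_*(t)\,dt-1=K_i^2 .
\]

\smallskip\noindent\emph{Case (H2).} For L\'evy processes, convergence in law at time one implies convergence in Skorokhod space (\cite{K02}, chapter 15). Hence $(H,D)/n(1/\lambda)$ converges in law to the corresponding pair $(H_*,D_*)$ for the stable process at time $\ee_1$. The stable process enters both open half-lines immediately, so $H_*$ and $D_*$ have no atoms, by \eqref{conc}.

By Helly's theorem, every sequence $\theta\to0$ has a subsequence along which the monotone functions $z\mapsto w(n(1/\lambda)z)/\theta$ converge pointwise, to $w_*$ say. The absence of atoms allows us to pass to the limit in \eqref{fix}:
\[
w_*(z)=\bE[\Lambda_*(w_*(z-D_*+H_*));\,D_*<z].
\]
This equation has at most one solution with values in $[0,1]$. Indeed, the difference $d$ of two solutions satisfies $|d|\le G_1|d|$, where $G_1$ now refers to the stable process. On iterating, $|d(z)|$ is at most the probability that this process stays positive for the sum of $j$ unit exponential times, which tends to zero as $j\to\infty$. Therefore $g(0+)/\theta$ converges to $K_i:=\bE\Lambda_*(w_*(H_*))$.
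\end{proof}

\section{Distribution of $M$: General Case}\label{sec.M}

In this section nothing is assumed beyond criticality and \eqref{standing}.

\begin{theorem}\label{thm.M}
For each $y>0$ and all sufficiently large $x$,
\[
U(x)\,S_{\psi(U(x))}(y)\le\Prob^y(M\ge x)\le8A^6\,U(x)\,S_{\psi(U(x))}(y).
\]
The lower bound holds whenever $0<y<x$.
\end{theorem}

The proof traps $u=u_x$ between two of the functions $w^{(2)}_\theta$. Write $h=h_x$ and $\varepsilon=U(x)=h(0)$, and let $T_a$ and $J_a$ be defined from $h$ as in Lemma~\ref{lem.jump}.

\begin{lemma}\label{lem.lower}
On $(0,x)$ we have $u\ge w^{(2)}_\varepsilon$.
\end{lemma}

\begin{proof}
The difference $d=h-u$ is nonnegative. It satisfies $\A d=\phi(h)-\phi(h-d)\ge0$ on $(0,x)$, and $d\le\varepsilon$ outside this interval. Hence $d\le\varepsilon$ everywhere. On $(0,x)$ we have $h\ge\varepsilon$, so by convexity
\[
\A(\varepsilon-d)\le-\big(\phi(\varepsilon)-\phi(\varepsilon-d)\big).
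\]
The function $\varepsilon-d$ is nonnegative on $(-\infty,0]$ and equals $\varepsilon$ on $[x,\infty)$. By Lemma~\ref{lem.comp} it dominates $w^{(2)}_\varepsilon$. Finally $u=h-d\ge\varepsilon-d$ on $(0,x)$.
\end{proof}

\begin{lemma}\label{lem.upper}
Let $0<b<x$ and $h(b)\le a\le\theta<1$. If $J_a(b)\le\phi(\theta)$ and $\theta S_{\psi(\theta)}(b)\ge a$, then $u\le w^{(2)}_\theta$ on $(0,b)$.
\end{lemma}

\begin{proof}
Since $u\le h$, the function $(u-a)^+$ vanishes on $(-\infty,b]$. By the compensation formula, for $z\in(0,b)$,
\[
\A(u-a)^+(z)=\int(u(z+r)-a)^+\,\Pi(dr)\le J_a(b)\le\phi(\theta).
\]
So $\tilde u=\min(u,a)=u-(u-a)^+$ agrees with $u$ on $(0,b)$, and satisfies $\A\tilde u\ge\phi(\tilde u)-\phi(\theta)$ there. It vanishes on $(-\infty,0]$. On $[b,\infty)$ we have $\tilde u\le a\le w^{(2)}_\theta$, by \eqref{wbounds}. Lemma~\ref{lem.comp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.M}]
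The lower bound follows from Lemma~\ref{lem.lower} and \eqref{wbounds}. For the upper bound, take $x$ so large that $2A^3\varepsilon<1$. Put $\lambda=\psi(A\varepsilon)$ and $b_*=\sup\{z:h(z)\le A\varepsilon\}$, so that $0\le b_*\le x$. Lemma~\ref{lem.jump}(i), applied at $z=0$, gives $\bP(H_\lambda>b_*)\le1/A$. Therefore
\[
2/A=c_0\le\bP(H_\lambda>D_\lambda)\le1/A+\bP(D_\lambda<b_*).
\]
Thus $S_\lambda(b_*)\ge1/A$. Since $\lambda\to0$ as $x\to\infty$, this forces $b_*\to\infty$.

Now take $b=b_*/2$, $a=A^2\varepsilon$ and $\theta=2A^3\varepsilon$. As $Ah(b)\le a$, Lemma~\ref{lem.jump}(iii) gives $J_a(b)\le\phi(a)\le\phi(\theta)$. By subadditivity, $\theta S_{\psi(\theta)}(b)\ge\theta S_\lambda(b)\ge\theta/(2A)=a$. So Lemma~\ref{lem.upper} applies. For $y<b$ we obtain, using $\psi(\theta)\le2A^3\psi(\varepsilon)$,
\[
u(y)\le\theta S_{2\psi(\theta)}(y)\le8A^6\varepsilon\,S_{\psi(\varepsilon)}(y).\qedhere
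\]
\end{proof}

\section{Distribution of $M$: Heavy-Tailed Case}\label{sec.Mexact}

The time scale in Theorem~\ref{thm.M} is $t(x)=1/\psi(U(x))$. For Brownian motion with $\sigma^2<\infty$, a particle travels a distance of order $x$ in this time. When $x$ is reached by a long jump, the typical distance travelled is much smaller. In that situation the lower bound of Lemma~\ref{lem.lower} is asymptotically exact.

\begin{theorem}\label{thm.Mexact}
Assume the hypotheses of Proposition~\ref{prop.asym}. Suppose that $U$ varies regularly at infinity and that $X_{t(x)}/x\to0$ in probability. Then for each $y>0$,
\[
\Prob^y(M\ge x)\sim K_2\,U(x)\,S_{2\psi(U(x))}(y).
\]
In particular, under (H1) with $\sigma^2<\infty$,
\[
\Prob^y(M\ge x)\sim\sigma\sqrt{2/3}\;R(y)\,U(x)\,\kappa(U(x)).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem.lower} and Proposition~\ref{prop.asym} give the lower bound. For the upper bound fix $0<\eta<1/3$, and put
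\[
b=\eta x,\qquad z=2\eta x,\qquad a=h(3\eta x)=U((1-3\eta)x),\qquad\theta=(1+\eta)a .
\]
The L\'evy processes $(X_{rt(x)}/x)_{r\ge0}$ converge to zero in Skorokhod space, and $\psi(\theta)\ge\psi(a)\ge1/t(x)$. So with probability tending to one, $X$ moves less than $\eta x$ from its starting point before time $\ee_{\psi(a)}$. The same holds for $\ee_{\psi(\theta)}$.

Consequently the probability in Lemma~\ref{lem.jump}(ii) tends to one, and so does $S_{\psi(\theta)}(b)$. For large $x$ it follows that
\[
J_a(b)\le(1+\eta)\phi(a)\le\phi(\theta)\qquad\text{and}\qquad\theta S_{\psi(\theta)}(b)\ge a .
\]
By Lemma~\ref{lem.upper}, $u(y)\le w^{(2)}_\theta(y)\sim K_2\theta S_{2\psi(\theta)}(y)$. The last expression varies regularly in $\theta$. If $U$ has index $-\ell$, then $\theta/\varepsilon\to(1+\eta)(1-3\eta)^{-\ell}$. Let $\eta\to0$.
\end{proof}

\begin{corollary}
Let $X$ be strictly $\alpha$-stable, with $\alpha<2$, $\gamma=\bP(X_1<0)\in(0,1)$ and $\Pi(x,\infty)=c_+x^{-\alpha}$, where $c_+>0$. If $\E L^3<\infty$, then
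\[
\Prob^y(M\ge x)\sim K_2R(1)\,\sigma^{\gamma-1}(2c_+)^{(1+\gamma)/2}\;y^{\alpha\gamma}\,x^{-\alpha(1+\gamma)/2}.
\]
In the symmetric case $\gamma=1/2$ and $K_2=\sqrt{2/3}$.
\end{corollary}

\begin{proof}
By \cite{P22}, $U(x)\sim\sigma^{-1}\sqrt{2c_+}\,x^{-\alpha/2}$. So $t(x)$ has order $x^{\alpha/2}$ and $X_{t(x)}$ has order $x^{1/2}$, and Theorem~\ref{thm.Mexact} applies. By scaling, $\kappa(\lambda)=\lambda^\gamma$ and $R(y)=R(1)y^{\alpha\gamma}$.
\end{proof}

\begin{remark}
For Brownian motion, the constant computed in \cite{LZ15} shows that the ratio of $\Prob^y(M\ge x)$ to $U(x)S_{2\psi(U(x))}(y)$ tends to $1.59\ldots$. For symmetric stable processes with $\alpha<2$ it tends to $\sqrt{2/3}=0.81\ldots$. Thus Theorem~\ref{thm.M} cannot be sharpened to an equivalence with a universal constant, even for symmetric motions and a fixed offspring law.
\end{remark}

\section{The Number of Killed Particles}\label{sec.N}

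Throughout this section we assume (H1) or (H2). We write $K_1$ for the constant of Proposition~\ref{prop.asym} with $\nu=1$. Under (H1) we have $\gamma=1/2$ and $K_1=1/\sqrt3$.

\begin{theorem}\label{thm.tail}
If $\sigma^2<\infty$, then for each $y>0$,
\[
\Prob^y(N\ge k)\sim\gamma K_1\sigma^{2\gamma}\,\frac{\bP^y(\tau>k)}k .
\]
If $\sigma^2=\infty$, then $k\,\Prob^y(N\ge k)/\bP^y(\tau>k)$ is unbounded.
\end{theorem}

\begin{theorem}\label{thm.local}
Let $\beta\ge0$ and $\beta_*=\gamma-1/(1+\gamma)$.
\begin{itemize}
\item[(a)] If $\beta>\beta_*$ and $\E L^{2+\beta}<\infty$, then for each $y>0$,
\begin{equation}\label{local}
\Prob^y(N=k)\sim\gamma(1+\gamma)K_1\sigma^{2\gamma}\,\frac{\bP^y(\tau>k)}{k^2}.
\end{equation}
\item[(b)] If $\beta<\beta_*$, there is a critical offspring law with $\E L^{2+\beta}<\infty$ for which the ratio of the two sides of \eqref{local} is unbounded, for each $y>0$.
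\end{itemize}
\end{theorem}

We have $\beta_*<0$ exactly when $\gamma<(\sqrt5-1)/2$. In that range, and so always under (H1), we may take $\beta=0$. This gives \eqref{introN}. For a spectrally positive stable process of index $\alpha\in(1,2)$ we have $\gamma=1/\alpha$, so the transition occurs when $\alpha$ is the golden ratio.

The local theorems in \cite{LZ15,M13,BBHM17} rest on the singularity analysis of Flajolet and Odlyzko \cite{FO90}, which needs an analytic continuation of the generating function. Under our hypotheses there need not be one. We shall instead bound $\partial_s^3f$ inside the unit disk by quantities that involve only the real function $v_\theta$.

\subsection{Proof of Theorem \ref{thm.tail}}

We have $w^{(1)}_\theta(y)=f(y,1-\theta)-(1-\theta)$. By \eqref{wbounds} this is $o(\theta)$, so $\E^yN=1$. Summing by parts twice, we get
\begin{equation}\label{series}
f(y,s)-s=(1-s)^2\sum_{j\ge0}d_js^j,\qquad d_j=\sum_{i\ge j+2}\Prob^y(N\ge i).
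\end{equation}
Suppose that $\sigma^2<\infty$, and put $K=K_1\sigma^{2\gamma}$. By Proposition~\ref{prop.asym},
\begin{equation}\label{realasym}
f(y,1-\theta)-(1-\theta)\sim K\theta S_\theta(y)\quad\text{as }\theta\to0 .
\end{equation}
The sequence $d_j$ is monotone, so Karamata's theorem and \eqref{persist} give $d_j\sim K\bP^y(\tau>j)$. The sequence $\Prob^y(N\ge k)$ is also monotone, so the monotone density theorem (\cite{BGT87}, section 1.7) gives $\Prob^y(N\ge k)\sim\gamma d_k/k$.

Conversely, if $k\Prob^y(N\ge k)=O(\bP^y(\tau>k))$, then \eqref{series} gives $w^{(1)}_\theta(y)=O(\theta S_\theta(y))$. By \eqref{wbounds} and the regular variation of $S_\theta(y)$, the ratio $\psi(\theta)/\theta$ is then bounded. By \eqref{phi}, $\sigma^2<\infty$. \qed

\subsection{The Generating Function in the Unit Disk}

From now on $\sigma^2<\infty$. In this subsection and in section~\ref{ssec.real}, the positive constants $c,C$ do not depend on $s$, on $\theta$, or on the starting point. We need one estimate for $v_\theta$, whose proof is postponed to section~\ref{ssec.real}.

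\begin{lemma}\label{lem.real}
For each $B>0$ there is $c>0$ such that $G_{Bv_\theta}[v_\theta^2]\ge c\,v_\theta S_\theta$ on $(0,\infty)$ for all $0<\theta\le1$.
\end{lemma}

Fix $s$ with $|s|<1$, and write
\[
\theta=\tfrac12|1-s|,\qquad\delta=(1-|s|)/\theta\in(0,2],\qquad f=f(\cdot,s),\qquad u=1-f,\qquad v=v_\theta .
\]
Since $|1-s^N|\le2\min(1,\theta N)\le4(1-(1-\theta)^N)$, we have $|u|\le4v$.

Let $\Xi(z)=z+\Psi(z)$. By \eqref{FK} with $q=2$, $f=s\,\bE^ye^{-2\tau}+G_2\Xi(f)$. Define
\[
\rho=|s|\,\bE^ye^{-2\tau}+G_2|\Xi(f)|,\qquad p=1-\rho,\qquad q=\phi'(p),\qquad m(y)=\bE^ye^{-\int_0^\tau q(X_t)dt}.
\]
Then $|f|\le\rho<1$, so that $0<p\le|u|$ and $q\le\sigma^2|u|$. The next proposition says, in particular, that $|f|$ stays a definite distance below $1$.

\begin{proposition}\label{prop.disk}
On $(0,\infty)$,
\[
\theta m\le Cv,\qquad G_q[v^2]\le Cv,\qquad p\ge c\,v\,(\delta+S_\theta).
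\]
\end{proposition}

\begin{proof}
By its definition, $\rho$ satisfies $\A\rho=2\rho-|\Xi(f)|$. Equivalently,
\[
\A p=\phi(p)-\Omega,\qquad\text{where }\Omega=\Xi(\rho)-|\Xi(f)| .
\]
The series $\Xi(z)-\pi_0-z$ has nonnegative coefficients, and $(\pi_0+|f|)^2-|\pi_0+f|^2=2\pi_0(|f|-\Re f)$. Hence
\[
\Omega\ge(\rho-|f|)+\big(\pi_0+|f|-|\pi_0+f|\big)\ge\frac{\pi_0}2(\rho-\Re f)\ge\frac{\pi_0}4|\rho-f|^2 .
\]
Also $qp-\phi(p)=\int_0^pt\phi''(t)\,dt\ge\phi''(\frac12)p^2/8$. Since $u=p+(\rho-f)$, these two bounds give $qp-\A p\ge c|u|^2$. By \eqref{FK},
\begin{equation}\label{key}
p\ge(1-|s|)m+c\,G_q[|u|^2].
\end{equation}

Now apply \eqref{FK} to $u$ and to $v$, with the same $q$:
\[
u=(1-s)m+G_q[qu-(\Psi(f)-f)],\qquad v=\theta m+G_q[qv-\phi(v)].
\]
By Taylor's formula $|\Psi(f)-f|\le\sigma^2|u|^2/2$, so the first integrand is at most $C|u|^2$ in modulus. Then \eqref{key} gives $2\theta m\le|u|+Cp\le C|u|\le Cv$, which is the first assertion.

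The second integrand is absolutely integrable, since $G_qq\le1$ and $G\phi(v)\le\theta$. By convexity it is at most $qp-\phi(p)\le\sigma^2|u|^2$. So $v\le\theta m+Cp\le C|u|$. Inserting this in \eqref{key}, we get
\[
G_q[v^2]\le Cp\le Cv,
\]
which contains the second assertion. As $q\le4\sigma^2v$, this display and Lemma~\ref{lem.real} also give $p\ge cvS_\theta$. Finally $\delta v\le(1-|s|)m+C\delta p\le Cp$, again by \eqref{key}.
\end{proof}

\begin{corollary}\label{cor.third}
Suppose that $\E L^{2+\beta}<\infty$, where $0\le\beta<1$, and let $0<\xi\le1-\beta$. Then
\[
|\partial_s^3f|\le C\theta^{-3}G[v^2]+C\theta^{\beta-3}\delta^{\beta+\xi-1}G[v^2S_\theta^{-\xi}].
\]
\end{corollary}

\begin{proof}
Put $f_j=\partial_s^jf$. By Cauchy's estimates, $f_j$ and $\partial_s^j\Psi(f)$ are bounded in $y$, and we may differentiate the identity $f=s\,\bE^ye^{-\tau}+G_1\Psi(f)$. With $Q=1-\Psi'(f)$, this gives
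\[
(Q-\A)f_1=0,\quad(Q-\A)f_2=\Psi''(f)f_1^2,\quad(Q-\A)f_3=\Psi'''(f)f_1^3+3\Psi''(f)f_1f_2 .
\]
On $(-\infty,0]$ we have $f_1=1$ and $f_2=f_3=0$. Since $\Re Q\ge1-\Psi'(\rho)=q$, formula \eqref{FK} and Proposition~\ref{prop.disk} give in turn
\[
|f_1|\le m\le C\theta^{-1}v,\qquad|f_2|\le C\theta^{-2}G_q[v^2]\le C\theta^{-2}v,
\]
\[
|f_3|\le C\theta^{-3}G\big[v^2+v^3\Psi'''(1-p)\big].
\]
For $l\ge3$ we have $l^{1-\beta}(1-p)^{l-3}\le Cp^{\beta-1}$, so the moment assumption yields $\Psi'''(1-p)\le Cp^{\beta-1}$. By the lower bound on $p$, and because $v\le\theta$,
\[
v\,\Psi'''(1-p)\le Cv^\beta(\delta+S_\theta)^{\beta-1}\le C\theta^\beta\delta^{\beta+\xi-1}S_\theta^{-\xi}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm.local}}

In this subsection $y$ is fixed and constants may depend on it. We first estimate the two potentials in Corollary~\ref{cor.third}.

\begin{lemma}\label{lem.green}
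Let $0<\xi<1$ and $\eta>0$. For $0<\theta\le1$ we have $G[v_\theta^2](y)\le C\theta\kappa(\theta)$, and
\[
G[v_\theta^2S_\theta^{-\xi}](y)\le
\begin{cases}C\theta\kappa(\theta)&\text{if }\gamma(1+\xi)<1,\\ C\theta^{2-\gamma\xi-\eta}&\text{if }\gamma(1+\xi)\ge1.\end{cases}
\]
\end{lemma}

\begin{proof}
The first bound follows from $\pi_0G[v_\theta^2]\le G\phi(v_\theta)=w^{(1)}_\theta$, together with \eqref{wbounds} and Lemma~\ref{lem.kappa}.

For the second, let $\lambda_j=2^j\theta$ and $E_j=\{z>0:S_{\lambda_j}(z)\le\frac12\}$ for $j\ge0$. These sets decrease to the empty set. The complement of $E_0$ contributes at most $2G[v_\theta^2](y)$. On $E_j\setminus E_{j+1}$, Lemma~\ref{lem.kappa} gives
\[
S_\theta\ge\frac{\kappa(\theta)}{\kappa(\lambda_{j+1})}S_{\lambda_{j+1}}\ge\frac{\kappa(\theta)}{4\kappa(\lambda_j)} .
\]
By the Markov property, $G[1-S_\lambda](y)=\bE^y\int_0^\tau e^{-\lambda(\tau-t)}dt=S_\lambda(y)/\lambda$. Therefore
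\[
G\one_{E_j}(y)\le2S_{\lambda_j}(y)/\lambda_j\le C\min(1,\kappa(\lambda_j))/\lambda_j .
\]
Now sum over $j$, using $v_\theta\le\theta$ and $\sum_{\lambda_j>1}\kappa(\lambda_j)^\xi/\lambda_j\le C$. This gives
\[
G[v_\theta^2S_\theta^{-\xi}](y)\le C\theta\kappa(\theta)+C\theta^2\kappa(\theta)^{-\xi}\Big(1+\sum_{\lambda_j\le1}\frac{\kappa(\lambda_j)^{1+\xi}}{\lambda_j}\Big).
\]
The function $\kappa(\lambda)^{1+\xi}/\lambda$ varies regularly at $0$ with index $\gamma(1+\xi)-1$. If this index is negative, Potter's bounds (\cite{BGT87}, Theorem 1.5.6) show that the factor in parentheses is at most $C\kappa(\theta)^{1+\xi}/\theta$. Otherwise it is at most $C\theta^{-\eta/2}$, and $\theta\kappa(\theta)\le C\theta^{2-\gamma\xi-\eta}$ because $1+\gamma\ge2-\gamma\xi$. Both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.local}(a)]
For $\zeta=1+it$ with $|t|\le\pi k$, put
\[
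\Phi_k(\zeta)=\frac{(\partial_s^3f)(y,e^{-\zeta/k})}{k^2S_{1/k}(y)} .
\]
Cauchy's formula on the circle $|s|=e^{-1/k}$ reads
\begin{equation}\label{cauchy}
\frac{(k-1)(k-2)\,\Prob^y(N=k)}{S_{1/k}(y)}=\frac1{2\pi}\int_{-\pi k}^{\pi k}\Phi_k(\zeta)\,e^{(1-3/k)\zeta}\,dt .
\end{equation}

We first find the pointwise limit of $\Phi_k$. By \eqref{series} and \eqref{realasym}, the analytic functions
\[
z\longmapsto\frac{k\,[f(y,1-z/k)-(1-z/k)]}{S_{1/k}(y)}
\]
are, for large $k$, defined and uniformly bounded on each compact subset of $\{\Re z>0\}$. For real $z>0$ they converge to $Kz^{1+\gamma}$. By Vitali's theorem they converge locally uniformly in the half-plane, and so do their derivatives. Hence
\[
\Phi_k(\zeta)\longrightarrow K\gamma(1-\gamma^2)\,\zeta^{\gamma-2}.
\]

Next we find an integrable majorant. For $s=e^{-\zeta/k}$ we have $\theta\asymp|\zeta|/k$ and $\delta\asymp1/|\zeta|$, uniformly in $k$ and $t$. Potter's bounds give $\kappa(\theta)\le C|\zeta|^{\gamma+\eta}\kappa(1/k)$ for each $\eta>0$.

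Suppose that $\beta_*<0$. We may then take $\beta=0$. Since $\gamma(1+\gamma)<1$, there is $\xi\in(\gamma,1)$ with $\gamma(1+\xi)<1$. Corollary~\ref{cor.third} and Lemma~\ref{lem.green} give
\[
|\Phi_k(\zeta)|\le C|\zeta|^{\gamma-2+\eta}+C|\zeta|^{\gamma-\xi-1+\eta}.
\]
Suppose instead that $\beta_*\ge0$. Take $\xi=1/(1+\gamma)$, so that $\gamma(1+\xi)\ge1$ and $\beta_*=\gamma-\xi$. Decreasing $\beta$ if necessary, we may assume that $\beta_*<\beta\le1-\xi$. The same two results, with $\kappa(1/k)\ge ck^{-\gamma-\eta}$, now give
\[
|\Phi_k(\zeta)|\le C|\zeta|^{\gamma-2+\eta}+Ck^{\beta_*-\beta+2\eta}|\zeta|^{-1-\eta}.
\]
In either case, a small enough $\eta$ provides an integrable majorant independent of $k$.

By dominated convergence and the formula $\frac1{2\pi}\int_\R e^\zeta\zeta^{\gamma-2}dt=1/\Gamma(2-\gamma)$, the right side of \eqref{cauchy} tends to $K\gamma(1+\gamma)/\Gamma(1-\gamma)$. Together with \eqref{persist}, this proves \eqref{local}.
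\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.local}(b)]
Choose $\eta>0$ and $r\in(1,1+\gamma)$ with $\beta+\eta+1/r<\gamma$. Let $\Prob(L=l)=cl^{-2-\beta-\eta}$ for $l=2,4,8,\dots$, with $c$ small. Put the remaining mass on $0$ and $1$ in such a way that $\E L=1$. Then $\E L^{2+\beta}<\infty$.

Choose $y'$ so that, with positive probability, the first particle branches in $(0,y')$ before it is killed. For $0<z<y'$,
\[
\Prob^z(N\ge2/\theta)\le\E^z[(1-\theta)^N-1+\theta N]=w^{(1)}_\theta(z)\le w^{(1)}_\theta(y')\le C\theta\kappa(\theta).
\]
So $\E^zN^r$ is bounded on $(0,y')$. Let $N_1,\dots,N_l$ be independent copies of $N$ under $\Prob^z$. The von Bahr--Esseen inequality \cite{BE65} gives
\[
\E\Big|\sum_{i=1}^l(N_i-1)\Big|^r\le2l\,\E^z|N-1|^r\le Cl .
\]
Thus $\sum_iN_i$ lies within $Cl^{1/r}$ of $l$ with probability at least $1/2$, uniformly in $z$. Conditioning on the first particle having $l$ children, we obtain
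\[
\Prob^y(|N-l|\le Cl^{1/r})\ge cl^{-2-\beta-\eta},\qquad l=2,4,8,\dots.
\]
Hence $\Prob^y(N=k)\ge ck^{-2-\beta-\eta-1/r}$ for infinitely many $k$. The right side of \eqref{local} is $k^{-2-\gamma+o(1)}$, which is of smaller order.
\end{proof}

\subsection{Proof of Lemma \ref{lem.real}}\label{ssec.real}

Increasing $B$ only strengthens the claim, so assume that $B\ge\max(1,\sigma^2)$. Put $v=v_\theta$, $q=Bv$, $\lambda=B\theta$ and $Y=G_q[v^2]$. By Proposition~\ref{prop.model}, $v$ is nonincreasing. Apply \eqref{FK} from the point $y+z$, with a constant potential $\mu\ge\psi(\theta)$, up to the entrance time of $(-\infty,y]$. This gives
\begin{equation}\label{harnack}
v(y+z)\ge v(y)\,\bP(D_\mu\ge z)\qquad(y,z\ge0).
\end{equation}
Taking $\mu=1$ and $z\downarrow0$, we see in particular that $v(y+)\ge c_0v(y)$.

\smallskip\noindent\emph{Step 1: points where $v\ge\theta/(2A)$.} Since $q\le\lambda$, formula \eqref{WH}, Jensen's inequality and \eqref{harnack} give
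\[
Y(y)\ge G_\lambda[v^2](y)\ge\frac{S_\lambda(y)}\lambda\big(\bE v(y+H_\lambda)\big)^2\ge\frac{S_\lambda(y)}\lambda\,v(y)^2\,\bP(D_\lambda\ge H_\lambda)^2 .
\]
The last probability is $\bP(X_{\ee_\lambda}\le0)$. It is bounded below for $\lambda\le B$, by \eqref{standing} and because it is positive and continuous in $\lambda$. So at the points under consideration $Y\ge cvS_\lambda\ge cvS_\theta$.

If in addition $v\le\theta/2$, then $\theta/2\le w^{(1)}_\theta\le\theta S_\lambda$, by \eqref{wbounds}. Therefore
\begin{equation}\label{middle}
v\le CY\quad\text{wherever }\ \theta/(2A)\le v\le\theta/2 .
\end{equation}

\smallskip\noindent\emph{Step 2: points where $v<\theta/(2A)$.} Let $y$ be such a point. We will show that $v(y)\le CY(y)$, which suffices because $S_\theta\le1$. Let $T=\inf\{t:v(X_t)>\theta/(2A)\}$. By right-continuity, $0<T\le\tau$ and $v(X_T)\ge\theta/(2A)$. Since $0\le qv-\phi(v)\le Bv^2$, formula \eqref{FK} gives
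\[
v(y)\le\bE^y\big[e^{-\int_0^Tq(X_t)dt}v(X_T)\big]+BY(y).
\]
By \eqref{middle} and the strong Markov property, the event $\{v(X_T)\le\theta/2\}$ contributes at most $CY(y)$ to the expectation.

On the complementary event $X$ must jump at time $T$. Indeed, if $X$ is continuous at $T$, then $v(X_T+)\le\theta/(2A)$, and so $v(X_T)\le\theta/(2Ac_0)=\theta/4$. By the compensation formula, this event contributes
\[
\bE^y\int_0^Te^{-\int_0^tq(X_r)dr}J_{\theta/2}(X_t)\,dt,
\]
where $J_a$ is now defined from $v$. Condition \eqref{standing} is unchanged when $X$ is replaced by $-X$, so Lemma~\ref{lem.jump}(iii) applies to $v$ after a reflection. For $t<T$ the level $a=Av(X_t)$ is at most $\theta/2$, and hence
\[
J_{\theta/2}(X_t)\le J_a(X_t)\le\phi(a)\le Cv(X_t)^2 .
\]
So this contribution is also at most $CY(y)$. \qed

\begin{thebibliography}{HJRS25b}
\bibitem[AHZ13]{AHZ13} E. A\"id\'ekon, Y. Hu and O. Zindy, The precise tail behavior of the total progeny of a killed branching random walk, \emph{Ann. Probab.}, Vol. 41, pp. 3786--3878, 2013.
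\bibitem[BE65]{BE65} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, \emph{Ann. Math. Statist.}, Vol. 36, pp. 299--303, 1965.
\bibitem[BDGQ17]{BDGQ17} B. Barrios, L. Del Pezzo, J. Garc\'ia-Meli\'an and A. Quaas, Symmetry results in the half space for a semi-linear fractional Laplace equation through a one-dimensional analysis, arXiv:1704.02597.
\bibitem[BBHM17]{BBHM17} J. Berestycki, \'E. Brunet, S. Harris and P. Mi\l o\'s, Branching Brownian motion with absorption and the all-time minimum of branching Brownian motion with drift, \emph{J. Funct. Anal.}, Vol. 273, 2017.
\bibitem[BGT87]{BGT87} N. Bingham, C. Goldie and J. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem[FO90]{FO90} P. Flajolet and A. Odlyzko, Singularity analysis of generating functions, \emph{SIAM J. Discrete Math.}, Vol. 3, pp. 216--240, 1990.
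\bibitem[HJRS25a]{HJRS25a} H. Hou, Y. Jiang, Y.-X. Ren and R. Song, Tail probability of maximal displacement in critical branching L\'evy process with stable branching, \emph{Bernoulli}, Vol. 31, No. 1, 2025.
\bibitem[HJRS25b]{HJRS25b} H. Hou, Y. Jiang, Y.-X. Ren and R. Song, Tail probability of maximal displacement in critical and subcritical branching stable processes, arXiv:2504.05540.
\bibitem[HRS24]{HRS24} H. Hou, Y.-X. Ren and R. Song, Tails of extinction time and maximal displacement for critical branching killed L\'evy process, arXiv:2405.09019.
\bibitem[K02]{K02} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.
\bibitem[LS15]{LS15} S. Lalley and Y. Shao, On the maximal displacement of critical branching random walk, \emph{Probab. Theory Related Fields}, Vol. 162, pp. 71--96, 2015.
\bibitem[LS16]{LS16} S. Lalley and Y. Shao, Maximal displacement of critical branching symmetric stable processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, Vol. 52, pp. 1161--1177, 2016.
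\bibitem[LZ15]{LZ15} S. Lalley and B. Zheng, Critical branching Brownian motion with killing, \emph{Electron. J. Probab.}, Vol. 20, No. 118, pp. 1--29, 2015.
\bibitem[M13]{M13} P. Maillard, The number of absorbed individuals in branching Brownian motion with a barrier, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, Vol. 49, pp. 428--455, 2013.
\bibitem[P22]{P22} C. Profeta, Extreme values of critical and subcritical branching stable processes with positive jumps, \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, Vol. 19, 2022; arXiv:2109.04769.
\bibitem[P25a]{P25a} C. Profeta, On the maximal displacement of some critical branching L\'evy processes with stable offspring distribution, arXiv:2503.18451.
\bibitem[P25b]{P25b} C. Profeta, Total progeny for spectrally negative branching L\'evy processes with absorption, arXiv:2506.04783.
\bibitem[RS14]{RS14} X. Ros-Oton and J. Serra, The Pohozaev identity for the fractional Laplacian, \emph{Arch. Ration. Mech. Anal.}, Vol. 213, pp. 587--628, 2014.
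\bibitem[S99]{S99} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem[SF79]{SF79} S. Sawyer and J. Fleischman, Maximum geographic range of a mutant allele considered as a subtype of a Brownian branching random field, \emph{Proc. Natl. Acad. Sci. USA}, Vol. 76, pp. 872--875, 1979.
\end{thebibliography}

\end{document}
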